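\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gldim}{gl.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
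\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Varieties and algebras of minimal global dimension]
{Derived categories of varieties and algebras of minimal global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$, and suppose that
$\D^b(X)$ is equivalent to the derived category of a finite dimensional
algebra $A$. The global dimension of $A$ is then at least $n$, see
\cite{R1,BF}. This paper is about the case of equality. We ask what it
implies for $X$, for $A$, and for the complex $T\in\D^b(X)$ corresponding
to the free module.

The first results in this direction concern full exceptional collections
of length $n+1$. Varieties with such a collection are called
\emph{minifolds} \cite{GKMS}. Bondal and Polishchuk \cite{BP} and
Positselski \cite{Po} showed that if the collection is strong or consists
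of sheaves, then it consists of vector bundles up to a shift, and $X$ is
Fano. The subject was later taken up in representation theory. Buchweitz
and Hille observed that if $\gldim A=n$ and $T$ is a sheaf, then $A$ is
\emph{$n$-representation infinite} in the sense of \cite{HIO}. In
geometric terms this means that
\begin{equation*}
\Hom(T,T\otimes\omega_X^{-m}[p])=0
\qquad\text{for all $p\ne0$ and $m\ge0$.}\tag{$*$}
\end{equation*}
Following work of Chan \cite{Ch} on surfaces, Tomonaga \cite{Tom} proved
that if $\gldim A=n$ and $T$ is a vector bundle, then $X$ is weak Fano,
that is, $-K_X$ is nef and big. He also constructed such a bundle on every
weak del Pezzo surface. Lin, Zhang and Zhang \cite[Theorem~B.1]{LZZ}
extended the first statement to cyclic strong exceptional collections of
complexes.

For an arbitrary derived equivalence $T$ need not be a sheaf. The
condition $\gldim A=n$ then gives $(*)$ for $p>0$, but says nothing
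directly about $p<0$. Our main result is that no assumption on $T$ is
needed. \emph{If an $n$-dimensional variety $X$ is derived equivalent to
an algebra $A$ of global dimension $n$, then $X$ is weak Fano, $A$ is
$n$-representation infinite, and $T$ is a shift of a vector bundle outside
the exceptional locus of the anticanonical morphism.} In fact we only use
$(*)$ for $p>0$ and $m=0,1$, so $T$ is not even assumed to be tilting
(Theorem~\ref{main}). Together with Tomonaga's construction this shows
that the surfaces derived equivalent to algebras of global dimension $2$
are exactly the weak del Pezzo surfaces.

In the second part of the paper we allow $A$ to be a graded algebra,
considered as a dg algebra with zero differential. We prove that the
grading can be removed by shifting summands of $T$
(Theorem~\ref{formal}). This applies to full exceptional collections with
$n+1$ blocks: such a collection generates a geometric helix, after
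suitable shifts, if and only if it is formal. On a surface formality is
automatic. Thus every full three-block collection on a surface is strong
up to shifts, and the surface is weak del Pezzo. Lin and Zhang
\cite[Theorem~9.1 and Proposition~9.3]{LZ} proved that such a surface is
rational with $K_X^2>0$, and that it is weak del Pezzo provided the
collection is strong up to shifts.

Loginov and Orlov \cite{LO} asked whether every minifold has a full
exceptional collection generating a geometric helix. We do not answer this
question. Our results reduce it to the existence of a formal collection.

\medskip

In Section~2 we recall the notion of an $n$-silting object, resolve the
diagonal by means of such an object, and deduce the nonvanishing of a
certain trace. Section~3 contains the main theorem and its proof.
Section~4 deals with formal generators and exceptional collections. A
lemma from linear algebra is proved in Appendix~A.

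\subsection*{Notation}
The base field is $\C$. Functors between derived categories are
$\C$-linear and exact, and all standard functors are derived.
\begin{itemize}
\item $X$ is a connected smooth projective variety of dimension $n\ge1$;
\item $\D^b(X)$ is the bounded derived category of coherent sheaves on $X$;
\item $G(m)=G\otimes\omega_X^{-m}$, so that $\CO_X(1)$ is the
anticanonical bundle;
\item $G^\vee$ is the dual of $G$, and $\CH^p(G)$ is its $p$-th cohomology
sheaf;
\item $\Hom^p(G,G')=\Hom(G,G'[p])$ and $\Hom^\bullet=\bigoplus_p\Hom^p$;
\item $\Delta\colon X\to X\times X$ is the diagonal and
$\CO_\Delta=\Delta_*\CO_X$;
\item $F$ is an algebraic closure of the function field $\C(X)$;
\item $\str$ is the supertrace on a graded vector space.
\end{itemize}

\section{Silting objects}

\subsection*{Preliminaries}

An object $T\in\D^b(X)$ is a \emph{generator} if no proper thick
subcategory contains it. In this case $\Hom^\bullet(T,G)\ne0$ for every
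$G\ne0$. In particular, $T$ has full support.

\begin{definition}[cf.\ \cite{AI,HI}]
A generator $T$ is \emph{silting} if $\Hom^p(T,T)=0$ for $p>0$, and
\emph{tilting} if $\Hom^p(T,T)=0$ for $p\ne0$. A silting object is
\emph{$n$-silting} if $\Hom^p(T,T(1))=0$ for $p>0$.
\end{definition}

\begin{lemma}[cf.\ \cite{BF}]\label{algebra}
Let $A$ be a finite dimensional algebra with $\gldim A\le n$. Any
equivalence $\D^b(\mathrm{mod}\,A)\cong\D^b(X)$ takes $A$ to an
$n$-silting object $T$.
\end{lemma}
\begin{proof}
The object $T$ is tilting. The equivalence commutes with Serre functors,
so it takes the dual module $A^*$ to $T(-1)[n]$. Hence
$\Hom^p(T,T(1))\cong\Ext_A^{n+p}(A^*,A)$, which is zero for $p>0$.
\end{proof}

For a silting object $T$ on any smooth projective variety put
$$
\D_T^{\le0}=\{G\mid \Hom^p(T,G)=0\text{ for all }p>0\}.
$$

\begin{proposition}[{\cite[Proposition~2.23]{AI}}]\label{aisle}
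The category $\D_T^{\le0}$ is the smallest strictly full subcategory that
contains $T[i]$ for all $i\ge0$ and is closed under extensions and direct
summands.
\end{proposition}

For $G\in\D_T^{\le0}$ consider the evaluation triangle
\begin{equation}\label{ev}
G'\to\Hom(T,G)\otimes T\to G.
\end{equation}
Its second arrow induces a surjection on $\Hom(T,-)$, so the long exact
sequence gives $G'\in\D_T^{\le0}$.

\begin{lemma}\label{twist}
Let $T$ be $n$-silting and $G\in\D_T^{\le0}$. Then $G(m)\in\D_T^{\le0}$
for all $m\ge0$, and the composition map
$$
\Hom(T,T(1))\otimes\Hom(T,G)\to\Hom(T,G(1))
$$
is surjective.
\end{lemma}
\begin{proof}
We have $T(1)\in\D_T^{\le0}$, so the first claim follows from
Proposition~\ref{aisle}. Applied to $G'$, it gives $\Hom^1(T,G'(1))=0$.
Now twist \eqref{ev} by $\CO_X(1)$ and apply $\Hom(T,-)$.
\end{proof}

\subsection*{The diagonal}

In the rest of this section $T$ is $n$-silting, $A=\Hom(T,T)$, and
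$\TT=T\boxtimes T^\vee$. The object $\TT$ generates $\D^b(X\times X)$ by
\cite[Lemma~3.4.1]{BV}. By the K\"unneth formula it is silting, and
$\Hom(\TT,\TT)$ is spanned by the morphisms $a\boxtimes b^\vee$ with
$a,b\in A$. Adjunction and the isomorphism
$\Delta^!\TT\cong(\Delta^*\TT)(1)[-n]$ give
\begin{equation}\label{adj}
\Hom^p(\TT,\CO_\Delta)\cong\Hom^p(T,T),\qquad
\Hom^{n+p}(\CO_\Delta,\TT)\cong\Hom^p(T,T(1)).
\end{equation}

\begin{proposition}\label{diagonal}
There are finite direct sums $P_0,\dots,P_n$ of copies of $\TT$ and exact
triangles
$$
Q_{k-1}\to Q_k\to P_k[k],\qquad 0\le k\le n,\qquad Q_{-1}=0,
$$
such that $\CO_\Delta$ is a direct summand of $Q_n$.
\end{proposition}
\begin{proof}
By \eqref{adj} the object $G_0=\CO_\Delta$ lies in $\D_\TT^{\le0}$.
Iterating \eqref{ev} we get triangles $G_{k+1}\to P_k\to G_k$ with all
$G_k\in\D_\TT^{\le0}$. Compose the connecting morphisms and define $Q_k$
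by the triangle
$$
Q_k\to\CO_\Delta\to G_{k+1}[k+1].
$$
The required triangles come from the octahedral axiom. By \eqref{adj} we
have $\Hom(\CO_\Delta,\TT[i])=0$ for $i>n$. Proposition~\ref{aisle} then
gives $\Hom(\CO_\Delta,G_{n+1}[n+1])=0$, so $Q_n\to\CO_\Delta$ has a
section.
\end{proof}

\subsection*{A nonzero trace}

Let $V^p$ be the generic stalk of $\CH^p(T)$ tensored with $F$, and let
$V=\bigoplus_pV^p$. We make three choices: a basis of each $V^p$, a basis
$\sigma$ of the generic stalk of $\CO_X(1)$ tensored with $F$, and a
transcendence basis $t_1,\dots,t_n$ of $F$ over $\C$. Every morphism
$T\to T(m)$ now acts on each $V^p$ by a matrix with entries in $F$. The
derivations $\partial_i=\partial/\partial t_i$ of $F$ act on matrices
entrywise.

\begin{proposition}\label{trace}
For any such choices there exist $a_1,\dots,a_n\in A$ and
$h\in\Hom(T,T(1))$ such that
$$
\str\big((\partial_1a_1)(\partial_2a_2)\cdots(\partial_na_n)\,h\big)\ne0.
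$$
\end{proposition}
\begin{proof}
Choose an affine variety $U$, \'etale over $X$, with $\C(U)\subset F$,
such that the $t_i$ are \'etale coordinates on $U$ and the chosen bases
trivialize the pullbacks of $\CO_X(1)$ and of all $\CH^p(T)$. Then $T|_U$
is isomorphic to a graded free module with zero differential. Fix a closed
point $x\in U$ and pull all objects on $X\times X$ back to the local ring
$R$ of $U\times U$ at $(x,x)$. The sheaf $\CO_\Delta$ becomes
$S=R/(t_1-t_1',\dots,t_n-t_n')$, where the $t_i'$ are the coordinates on
the second factor. We let $\partial_i$ act on $R$ through the first factor.

We use the description of Atiyah classes by derivatives of the
differential \cite{AL}. Let $(M,d)$ be a bounded complex of free
$R$-modules of finite rank with a chosen basis. Differentiating $d^2=0$
shows that $\partial_id$ is a closed endomorphism of degree $1$. Let
$\theta_i(M)\in\Ext^1_R(M,M)$ be its class. For a chain map
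$f\colon(M,d)\to(M',d')$ we have
$$
(\partial_id')f-f(\partial_id)=(\partial_if)d-d'(\partial_if).
$$
So $\theta_i(M)$ is independent of the basis and commutes with morphisms
in the derived category. The same holds for the product
$\theta(M)=\theta_1(M)\cdots\theta_n(M)$. On the Koszul resolution of $S$
the operator $\partial_id$ is contraction with the $i$-th dual basis
vector. Hence $\theta(S)$ generates $\Ext_R^n(S,S)\cong S$.

Now consider $Q_n$. Over $R$ each $P_k$ is a graded free module with zero
differential, with a basis induced by that of $T|_U$. Taking successive
cones, we represent $Q_n$ by the graded module $\bigoplus_{k=0}^nP_k[k]$
with a differential $d$ that strictly decreases $k$. Up to sign, its
component $d_k\colon P_k\to P_{k-1}$ is induced by the morphism
$P_k[k]\to Q_{k-1}[1]\to P_{k-1}[k]$, which is defined on the whole of
$X\times X$. So the entries of $d_k$ are sums of terms $a\boxtimes b^\vee$
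with $a,b\in A$, and the entries of $\partial_id_k$ are the corresponding
sums of terms $(\partial_ia)\boxtimes b^\vee$. Each $\partial_id$ strictly
decreases $k$. Therefore their product has only one component,
$$
D=(\partial_1d_1)(\partial_2d_2)\cdots(\partial_nd_n)\colon P_n\to P_0 .
$$
Let $\alpha\colon\CO_\Delta\to Q_n\to P_n[n]$ and
$\beta\colon P_0\to Q_n\to\CO_\Delta$ be the morphisms given by
Proposition~\ref{diagonal}. By naturality of $\theta$,
$$
\beta\circ D\circ\alpha=\pm\theta(S)\ne0.
$$

It remains to compute the left-hand side. For a graded free module $M$
with zero differential, the Koszul resolution identifies $\Hom^n(S,M)$
with $M^0\otimes_RS$. Under this identification, composition with an
element of $\Hom(M,S)$ is evaluation. The restriction of $\TT$ to the
diagonal is the module of endomorphisms of $T|_U$, and
$a\boxtimes b^\vee$ acts on its degree zero part by $\xi\mapsto a\xi b$.
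By \eqref{adj} the components of $\alpha$ are elements
$h_0\in\Hom(T,T(1))$, and the components of $\beta$ are functionals
$\xi\mapsto\str(b_0\xi)$ with $b_0\in A$. So $\beta\circ D\circ\alpha$ is
a sum of terms
$$
\pm\str\big(b_0(\partial_1a_1)\cdots(\partial_na_n)\,h_0\,b_n\cdots b_1\big),
\qquad a_i,b_i\in A .
$$
One of them is nonzero, and we take $h=h_0b_n\cdots b_1b_0$.
\end{proof}

\section{Geometry}

Suppose that $X$ is weak Fano. By the basepoint-free theorem
\cite[Theorem~3.3]{KM}, $\CO_X(m)$ is globally generated for all $m\gg0$.
We get the birational \emph{anticanonical morphism}
$$
f\colon X\to\bar X=\Proj\bigoplus_{m\ge0}H^0(X,\CO_X(m)),
$$
and $\CO_X(1)$ is the pullback of an ample line bundle $\CO_{\bar X}(1)$.
Let $X^\circ\subset X$ be the complement of the exceptional locus of $f$.

\begin{theorem}\label{main}
Let $T\in\D^b(X)$ be an $n$-silting object. Then
\begin{enumerate}
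\item[(i)] $X$ is weak Fano;
\item[(ii)] $\Hom^p(T,T(m))=0$ for all $p\ne0$ and $m\ge0$; in particular,
$T$ is tilting;
\item[(iii)] $T|_{X^\circ}$ is a shift of a vector bundle; in particular,
if $X$ is Fano, then $T$ is a shift of a vector bundle.
\end{enumerate}
\end{theorem}

Recall from \cite{HIO} the following notions. Let $A$ be a finite
dimensional algebra with $\gldim A\le n$, and let $\nu_n$ be the Serre
functor of $\D^b(\mathrm{mod}\,A)$ composed with $[-n]$. The algebra $A$
is \emph{$n$-representation infinite} if $\nu_n^{-m}(A)$ is a module for
all $m\ge0$. It is \emph{$n$-representation tame} if, in addition, the
algebra $\bigoplus_{m\ge0}\Hom(A,\nu_n^{-m}(A))$ is a finite module over a
commutative noetherian ring acting centrally.

\begin{corollary}\label{tame}
If $\D^b(X)\cong\D^b(\mathrm{mod}\,A)$ and $\gldim A\le n$, then $X$ is
weak Fano and $A$ is $n$-representation tame.
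\end{corollary}
\begin{proof}
The functor $\nu_n^{-1}$ corresponds to the twist by $\CO_X(1)$. So
Lemma~\ref{algebra} and Theorem~\ref{main} show that $X$ is weak Fano and
$A$ is $n$-representation infinite. The algebra
$$
\bigoplus_{m\ge0}\Hom(T,T(m))\cong
\bigoplus_{m\ge0}H^0\big(\bar X,f_*(T^\vee\otimes T)\otimes\CO_{\bar X}(m)\big)
$$
is finite over the anticanonical ring by Serre's theorems.
\end{proof}

\begin{corollary}\label{surfaces}
A smooth projective surface is derived equivalent to a finite dimensional
algebra of global dimension at most $2$ if and only if it is a weak del
Pezzo surface.
\end{corollary}
\begin{proof}
Necessity is Corollary~\ref{tame}. By \cite{Tom}, every weak del Pezzo
surface has a tilting bundle whose endomorphism algebra has global
dimension $2$.
\end{proof}

For example, the least global dimension of an algebra derived equivalent
to the Hirzebruch surface $\FF_e$ with $e\ge3$ is exactly $3$. The upper
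bound comes from the usual full strong exceptional collection of four line
bundles.

\begin{remark}
In (iii) one cannot replace $X^\circ$ by $X$. On $\FF_2$ take a
$2$-silting bundle having $\CO$ as a summand, and let $C$ be the
$(-2)$-curve. The spherical twist with respect to $\CO_C(1)$ commutes with
the Serre functor, so it preserves $2$-silting objects. It takes $\CO$ to
the complex $\CO\to\CO_C(1)^{\oplus2}$, which has two nonzero cohomology
sheaves.
\end{remark}

The proof of Theorem~\ref{main} has four steps.
\begin{description}
\item[Step 1] We restrict $T^\vee$ to a curve and compare slopes of its
highest cohomology sheaf of positive rank. This shows that $-K_X$ is nef.
\item[Step 2] We show that if $-K_X$ were not big, then in suitable bases
all traces in Proposition~\ref{trace} would vanish.
\item[Step 3] Now $-K_X$ is semiample. A Koszul complex and Serre duality
turn the vanishing in positive degrees into vanishing in negative degrees.
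\item[Step 4] We deduce local freeness on $X^\circ$, in the spirit of
\cite{Po}.
\end{description}

\subsection*{Step 1}

Let $\mu\colon C\to X$ be a morphism from a smooth connected projective
curve. Since $T$ has full support, some cohomology sheaf of $\mu^*T^\vee$
has positive rank. Let $q$ be the largest degree in which this happens,
and let $\CH$ be the quotient of $\CH^q(\mu^*T^\vee)$ by its torsion.
Every morphism $T\to T(1)$ has a transpose $T^\vee\to T^\vee(1)$, so we
get a morphism of vector bundles
\begin{equation}\label{curve}
\Hom(T,T(1))\otimes\CH\to\CH\otimes\mu^*\CO_X(1).
\end{equation}

Take a point $c\in C$ at which all cohomology sheaves of $\mu^*T^\vee$ are
locally free, and put $x=\mu(c)$. The fiber of $\CH^p(\mu^*T^\vee)$ at $c$
is $\Hom^p(T,\CO_x)$. Hence $G=\CO_x[q]$ lies in $\D_T^{\le0}$, and the
fiber of \eqref{curve} at $c$ is the composition map of
Lemma~\ref{twist}. So \eqref{curve} is generically surjective.

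Let $\CQ$ be the last quotient in the Harder--Narasimhan filtration of
$\CH$. We obtain a nonzero morphism $\CH\to\CQ\otimes\mu^*\CO_X(1)$. Its
image is a quotient of $\CH$, so the slope of the image is at least that
of $\CQ$. The target is semistable, so the slope of the image is at most
that of the target. Therefore $\deg\mu^*\CO_X(1)\ge0$, and $-K_X$ is nef.

\subsection*{Step 2}

Suppose that $-K_X$ is not big. If some $\CO_X(l)$ with $l>0$ has a
nonzero global section, choose $\sigma$ so that $\sigma^l$ is such a
section. Otherwise choose $\sigma$ arbitrarily. Let $F_0\subset F$ be the
algebraic closure of the field generated over $\C$ by the elements
$$
s/\sigma^m,\qquad s\in H^0(X,\CO_X(m)),\quad m\ge0.
$$
In the first case $(s/\sigma^m)^l$ is a ratio of two sections of
$\CO_X(ml)$, so the transcendence degree of $F_0$ is at most the Iitaka
dimension of $-K_X$. In the second case $F_0=\C$. In both cases it is less
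than $n$. So we can choose $t_1,\dots,t_n$ such that a transcendence basis
of $F_0$ is contained in $\{t_2,\dots,t_n\}$. Then $\partial_1F_0=0$.

Fix $p$. Let $\Lambda\subset\End_F(V^p)$ be the $\C$-algebra spanned by
the operators induced by all morphisms $T\to T(m)$, $m\ge0$. Modulo
torsion the sheaf $\CH^p(T)$ is locally free outside a subset of
codimension at least $2$. Hence the generic trace of a morphism
$\CH^p(T)\to\CH^p(T)(m)$ is a global section of $\CO_X(m)$. It follows
that all elements of $\Lambda$ have trace in $F_0$.

By Lemma~\ref{descent} there is a basis of $V^p$ in which all elements of
$\Lambda$ are block upper triangular, with diagonal blocks defined over
$F_0$. Choose such a basis for every $p$. For any $a_1,\dots,a_n\in A$ and
$h\in\Hom(T,T(1))$ the matrices $h$ and $\partial_ia_i$ are block upper
triangular, and the diagonal blocks of $\partial_1a_1$ are zero. So
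$(\partial_1a_1)\cdots(\partial_na_n)h$ has zero trace on every $V^p$.
This contradicts Proposition~\ref{trace}, and (i) is proved.

\subsection*{Step 3}

Let $m\ge0$. By Lemma~\ref{twist} we have $\Hom^p(T,T(m))=0$ for $p>0$.
By (i) we can choose $k\ge m+1$ such that $\CO_X(k)$ is globally
generated. Then $n+1$ general sections of $\CO_X(k)$ have no common zeros,
and their Koszul complex
$$
0\to\CO_X\to\CO_X(k)^{\oplus(n+1)}\to\CO_X(2k)^{\oplus\binom{n+1}{2}}
\to\dots\to\CO_X((n+1)k)\to0
$$
is exact. Tensor it with $T(m+1)$. We see that $T(-m-1)$, which is
$T(m+1)$ twisted by $\CO_X(-2m-2)$, is an iterated extension of direct
sums of the objects
$$
T((j+1)k-m-1)[-j],\qquad 0\le j\le n .
$$
All twists here are nonnegative. So Lemma~\ref{twist} gives
$\Hom^q(T,T(-m-1))=0$ for $q>n$. By Serre duality,
$$
\Hom^p(T,T(m))\cong\Hom^{n-p}(T,T(-m-1))^*=0\qquad\text{for $p<0$.}
$$
This proves (ii).

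\subsection*{Step 4}

For $m\gg0$ the sheaf $\CH^p(f_*(T^\vee\otimes T))\otimes\CO_{\bar X}(m)$
is globally generated, and its space of sections is $\Hom^p(T,T(m))$. By
(ii) the complex $f_*(T^\vee\otimes T)$ is concentrated in degree zero.
Hence so is $T^\vee\otimes T$ on $X^\circ$.

Take $x\in X^\circ$ and represent $T$ over the local ring at $x$ by a
minimal complex of free modules. Let $a\le b$ be the lowest and the
highest degrees of its nonzero terms. Then $T^\vee\otimes T$ is
represented by a minimal complex whose highest nonzero term has degree
$b-a$. By Nakayama's lemma its cohomology in this degree is nonzero. Hence
$a=b$, so $T$ is a shifted vector bundle near $x$. The shift is constant
because $X^\circ$ is connected. This proves (iii) and the theorem. \qed

\section{Formal generators}

\subsection*{Removing the grading}

We call a generator $T$ \emph{formal} if the dg algebra $\RHom(T,T)$ is
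quasi-isomorphic to the graded algebra $B=\Hom^\bullet(T,T)$ with zero
differential. By $\gldim B$ we mean the global dimension of the underlying
ungraded algebra.

\begin{theorem}\label{formal}
Let $T\in\D^b(X)$ be a formal generator with $\gldim B\le n$. Then there
are a decomposition $T=\bigoplus T_i$ and integers $e_i$ such that
$\bigoplus T_i[e_i]$ is tilting and $n$-silting. In particular, $X$ is
weak Fano.
\end{theorem}

The grading of a formal collection on a surface was exploited in
\cite[\S9]{LZ}. We first turn the grading into an action of $\Gm$ on $X$.
Then we use the bound on the global dimension to show that this action is
trivial.

Since $T$ is formal, $\D^b(X)$ is equivalent to the category of perfect dg
modules over $B$. For $\lambda\in\C^*$ let $\varphi_\lambda$ be the
automorphism of $B$ that acts in degree $p$ by $\lambda^p$. It gives an
autoequivalence $\Phi_\lambda$ of $\D^b(X)$ and an isomorphism
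$\Phi_\lambda(T)\cong T$ under which $\Phi_\lambda$ acts on $B$ by
$\varphi_\lambda$. We have $\Phi_\lambda\Phi_\mu\cong\Phi_{\lambda\mu}$.

\begin{lemma}[cf.\ \cite{R2}]\label{action}
There is an algebraic action $\lambda\mapsto g_\lambda$ of $\Gm$ on $X$
such that $\Phi_\lambda\cong g_{\lambda*}$.
\end{lemma}
\begin{proof}
The diagonal bimodule of $B$ is perfect because $X$ is smooth. So its
twists by the $\varphi_\lambda$ form a perfect family over $\Gm$. By
\cite{To}, this family corresponds to an object
$\CK\in\D^b(\Gm\times X\times X)$ whose fiber over $\lambda$ is a kernel
of $\Phi_\lambda$.

The set of pairs $(\lambda,x)$ for which $\Phi_\lambda(\CO_x)$ is a sheaf
of length one is open, and over this set $\CK$ is a flat family of
sheaves, cf.\ \cite[Lemma~3.31]{Hu}. Since $X$ is proper, the set of
$\lambda$ for which this holds for all $x$ is open. It contains $1$ and is
closed under multiplication, so it is the whole of $\Gm$. Thus $\CK$ is a
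line bundle on the graph of a morphism $g\colon\Gm\times X\to X$, and $g$
is an action. The line bundle defines a morphism $\Gm\to\Pic^0X$ taking
$1$ to $0$. It is constant because $\Pic^0X$ is an abelian variety.
\end{proof}

Put $\Phi=\Phi_2$ and $g=g_2$.

\begin{lemma}\label{det}
If $g(x)=x$, then the determinant $\delta$ of the differential of $g$ at
$x$ satisfies $|\delta|\ge1$.
\end{lemma}
\begin{proof}
Fix an isomorphism $\Phi(\CO_x)\cong\CO_x$. Then $\Phi$ acts on
$\Hom^\bullet(G,G')$ for $G,G'\in\{T,\CO_x\}$, compatibly with
composition. Let $\Psi$ be the operator equal to $2^{-p}\Phi$ on
$\Hom^p(G,G')$. It is also compatible with composition, and it is the
identity on $B$. Hence on the graded $B$-module
$$
H=\Hom^\bullet(T,\CO_x)\ne0
$$
it acts by a $B$-linear automorphism $u$. Let $r$ be the largest absolute
value of an eigenvalue of $u$.

Consider the universal coefficient spectral sequence
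$$
E_2^{s,q}=\Ext_B^s(H,B)^q\ \Longrightarrow\ \Hom^{s+q}(\CO_x,T),
$$
where $q$ is the internal degree. It is functorial in the dg module and
compatible with automorphisms of $B$, so $\Phi$ acts on it. On $H$ and on
$B$ the operator $\Phi$ equals $2^{\deg}u$ and $2^{\deg}$ respectively. So
$\Phi$ acts on $E_2^{s,q}$ by $2^q(u^*)^{-1}$, and $\Psi$ acts by
$2^{-s}(u^*)^{-1}$. A polynomial annihilating $u$ annihilates $u^*$, so
every eigenvalue of $u^*$ is an eigenvalue of $u$. Moreover $E_2^{s,q}=0$
for $s>n$. Therefore all eigenvalues of $\Psi$ on $\Hom^\bullet(\CO_x,T)$
have absolute value at least $2^{-n}/r$.

On the other hand, by Serre duality the composition pairing
$$
\Hom^p(T,\CO_x)\otimes\Hom^{n-p}(\CO_x,T)\to\Ext^n(\CO_x,\CO_x)
$$
is perfect. Its target is the top exterior power of the tangent space at
$x$, on which $\Psi$ acts by $2^{-n}\delta$. So $\Psi$ has an eigenvalue
of absolute value $2^{-n}|\delta|/r$ on $\Hom^\bullet(\CO_x,T)$. Hence
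$|\delta|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
Suppose that the action of Lemma~\ref{action} is nontrivial. Let $x$ be
the limit of $g_\lambda(y)$ as $\lambda\to\infty$, where $y\in X$ is
general. By \cite{BB}, the weights of $\Gm$ on the tangent space at $x$
are nonpositive and not all zero. Then $|\delta|<1$, contrary to
Lemma~\ref{det}.

So $\Phi$ is isomorphic to the identity functor, and there is an
automorphism $c$ of $T$ with $\varphi_2(b)=cbc^{-1}$ for all $b\in B$. The
idempotents of the algebra $\C[c]$ give a decomposition
$T=\bigoplus T_i$ such that $c-\gamma_i$ is nilpotent on $T_i$ for some
$\gamma_i\in\C^*$. The only eigenvalue of conjugation by $c$ on
$\Hom^p(T_i,T_j)$ is $\gamma_j/\gamma_i$. Hence this space is zero unless
$\gamma_j/\gamma_i=2^p$. Put $e_i=\lfloor\log_2|\gamma_i|\rfloor$. Then
$\Hom^p(T_i,T_j)=0$ unless $p=e_j-e_i$, so $\bigoplus T_i[e_i]$ is
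tilting. Its endomorphism algebra is $B$ with the grading forgotten, and
Lemma~\ref{algebra} shows that it is $n$-silting. The last assertion
follows from Theorem~\ref{main}.
\end{proof}

\subsection*{Exceptional collections}

An exceptional collection $(E_1,\dots,E_N)$ has \emph{$k$ blocks} if it is
divided into $k$ consecutive parts such that $\Hom^\bullet(E_i,E_j)=0$
whenever $i\ne j$ are in the same part. A full collection is
\emph{formal} if $\bigoplus E_i$ is formal, and \emph{strong} if
$\bigoplus E_i$ is tilting. Its \emph{helix} is the infinite sequence
defined by $E_{i+N}=E_i(1)$. The helix is \emph{geometric} if
$\Hom^p(E_i,E_j)=0$ for all $i\le j$ and $p\ne0$.

\begin{corollary}\label{blocks}
For a full exceptional collection on $X$ with $n+1$ blocks, the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] the collection is formal;
\item[(ii)] after shifting its members, the collection is strong;
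\item[(iii)] after shifting its members, its helix is geometric.
\end{enumerate}
If they hold, then $X$ is weak Fano.
\end{corollary}
\begin{proof}
Clearly (iii) implies (ii). A dg algebra with cohomology only in degree
zero is formal, and shifting the members preserves formality. So (ii)
implies (i).

The radical of the algebra $B=\bigoplus_{i,j}\Hom^\bullet(E_i,E_j)$
consists of morphisms from one block to a later one. Hence the normalized
bar resolution of $B$ over $\C^N$ has length at most $n$, and
$\gldim B\le n$. Assume (i). By Theorem~\ref{formal} and the Krull--Schmidt
property, suitable shifts of the $E_i$ add up to an $n$-silting object.
Now Theorem~\ref{main} gives (iii) and the last assertion.
\end{proof}

\begin{corollary}\label{three}
Let $X$ be a surface with a full exceptional collection in three blocks.
Then $X$ is a weak del Pezzo surface. After shifting its members, the
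collection is strong and its helix is geometric.
\end{corollary}
\begin{proof}
As observed in \cite[\S9]{LZ}, such a collection is formal. Indeed, take a
strictly unital minimal $A_\infty$-model over $\C^N$. There are no three
composable elements of the radical, so $m_k=0$ for $k\ge3$. Apply
Corollary~\ref{blocks}.
\end{proof}

\begin{corollary}\label{minifolds}
A minifold has a full exceptional collection with a geometric helix if and
only if it has a formal full exceptional collection. Every formal full
exceptional collection on a minifold consists of shifts of vector bundles.
\end{corollary}
\begin{proof}
Every full exceptional collection on a minifold has length $n+1$, so
Corollary~\ref{blocks} applies. A minifold has Picard number one
\cite[Proposition~2.1]{GKMS}. So if it is weak Fano, then it is Fano, and
Theorem~\ref{main}(iii) applies with $X^\circ=X$.
\end{proof}

For $n\ge3$ the block structure does not exclude the higher products
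$m_3,\dots,m_n$. We do not know whether a full exceptional collection with
$n+1$ blocks is always formal.

\appendix
\section{Fields of definition of composition factors}

The following fact is classical. We include a proof for completeness.

\begin{lemma}\label{descent}
Let $\C\subset F_0\subset F$ be algebraically closed fields, $W$ a finite
dimensional $F$-vector space, and $\Lambda\subset\End_F(W)$ a unital
$\C$-subalgebra whose elements have trace in $F_0$. Then $W$ has a basis
in which all elements of $\Lambda$ are block upper triangular, with the
entries of the diagonal blocks in $F_0$.
\end{lemma}
\begin{proof}
Choose a composition series of $W$ over $F\Lambda$, and let $W'$ be the
direct sum of its factors. Let $\Lambda_0$ and $\Lambda_1$ be the spans of
the image of $\Lambda$ in $\End_F(W')$ over $F_0$ and over $F$
respectively. The algebra $\Lambda_1$ has a faithful semisimple module, so
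it is semisimple. Since the characteristic is zero, the form
$(a,b)\mapsto\operatorname{tr}_{W'}(ab)$ on $\Lambda_1$ is nondegenerate.
On $\Lambda_0$ this form takes values in $F_0$.

Choose an $F$-basis of $\Lambda_1$ inside $\Lambda_0$. The coordinates of
any element of $\Lambda_0$ in this basis solve a nondegenerate linear
system over $F_0$, so they lie in $F_0$. Thus
$\Lambda_1=\Lambda_0\otimes_{F_0}F$. It follows that $\Lambda_0$ is
semisimple, hence a product of matrix algebras over $F_0$. So each factor
of $W$ has a basis in which $\Lambda_0$ acts by matrices over $F_0$. Lift
these bases to $W$.
\end{proof}

\end{document}
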